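\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\usepackage[british]{babel}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eqd}{\stackrel{{\rm d}}{=}}
\newcommand{\rems}{\noindent \textbf{Remarks. }}
\newcommand{\proof}{\noindent \textbf{Proof. }}
\def\Exp{{\mathbb{E}}}
\def\Pr{{\mathbb{P}}}
\def\Var{{\mathbb{V}\mathrm{ar}}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\1{{\bf 1}}
\def\F{\mathcal F}
\def\U{\mathcal U}
\def\O{\mathcal O}
\def\Po{\mathcal P}
\def\card{{\rm card}}
\def\eps{\varepsilon}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\br{{\bf r}}
\def\bu{{\bf u}}
\def\bU{{\bf U}}
\def\e{{\rm e}}
\def\ri{{\rm i}}
\def\qed{\square}

\title{Cumulants and exact rates of normal approximation
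for the random on-line nearest-neighbour graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Uniform random points arrive one by one in $(0,1)^d$, and each is linked to the
closest earlier point. We show that, after $n$ arrivals, the $k$th cumulant of the sum
of the $\alpha$-powers of the edge lengths is at most
$C^k k!\sum_{i\le n} i^{-k\alpha/d}$ in absolute value, and we find its asymptotics.
The case $k=2$ of the bound is Wade's variance estimate.
For $\alpha\le d/2$ we deduce Edgeworth expansions of every order in total variation.
The rate of normal approximation is $n^{-1/2}$ for $\alpha<d/3$,
$n^{-1/2}\log n$ for $\alpha=d/3$, $n^{3(\alpha/d)-(3/2)}$ for $d/3<\alpha<d/2$,
and $(\log n)^{-3/2}$ for $\alpha=d/2$. These rates are exact for all but finitely many
$\alpha$, and exceptional exponents, with a faster rate, do occur.
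The results hold for both binomial and Poisson input.
\end{abstract}

\vskip 2mm
\noindent
{\em Key words and phrases:} Random spatial graphs; cumulants; Berry--Esseen bounds;
Edgeworth expansion; cluster expansion.

\vskip 2mm
\noindent
{\em AMS 2020 Mathematics Subject Classification:} 60D05, 60F05 (Primary) 60G55, 05C80 (Secondary)

\section{Introduction}
\label{int}

In the on-line nearest-neighbour graph (ONG), points of $\R^d$ arrive in sequence and
each new arrival is linked to the closest point already present. The model was introduced
in \cite{bbcr} as a simple description of a growing spatial network. Its basic geometric
statistic is the sum of the $\alpha$-powers of the edge lengths, $\alpha>0$. For uniform points
in the unit cube the $i$th edge has length of order $i^{-1/d}$, so the graph has edges on all
scales. General results for exponentially stabilizing functionals, such as the cumulant
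estimates of \cite{ers}, therefore do not apply.

Penrose \cite{mdp} proved a central limit theorem (CLT) for $\alpha<d/4$; see \cite{lpy} for a
quantitative version. For $d=1$ and $\alpha>1/2$, Penrose and Wade \cite{ong} described the limit
by fixed-point equations. Wade \cite{wade} bounded the variance for $\alpha\le d/2$, proved
$L^2$ convergence for $\alpha>d/2$, and conjectured a CLT for all $\alpha\le d/2$.
Trauthwein \cite{tt} proved this CLT for Poisson input, together with variance lower bounds
and rates of convergence. To our knowledge her rates are the best in the literature.

Here we extend the variance bound of \cite{wade} to cumulants of every order, with constants
that give a uniform disc of analyticity for the cumulant generating function. We then obtain
Edgeworth expansions, and from them the exact rate of normal approximation outside a finite
set of exponents. The results say that the total weight behaves like a sum of independent
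variables of sizes $i^{-\alpha/d}$. Its $k$th cumulant thus has a phase transition at $\alpha=d/k$.
The transition at $d/2$ governs the limit law, and the one at $d/3$ governs the rate of convergence.

Our method is to write the total weight as an integral, over the length scale, of hard-core counts
of Mat\'ern's second type \cite{matern}. The conditional log-Laplace transform of these counts
is a superposition of indicators that unions of balls are empty, and its coefficients obey a closed
recursion. Our treatment of the recursion is in the spirit of the approach of Brydges and
Kennedy \cite{bk} to the Mayer expansion, with a norm of the type used by Koteck\'y and
Preiss \cite{kp}.

The next section fixes the notation and states the results.

\section{Definitions and results}
\label{res}

Let $d\in\N$ and $\alpha>0$, and write $p:=\alpha/d$. Let $\bU_1,\bU_2,\ldots$ be independent and
uniform on $W:=(0,1)^d$, and set $\U_n:=(\bU_1,\ldots,\bU_n)$. For $i\ge2$ let
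$D_i:=\min_{j<i}\|\bU_i-\bU_j\|$. The total power-weighted length of the ONG on $\U_n$ is
\[ X_n:=\O^{d,\alpha}(\U_n):=\sum_{i=2}^n D_i^\alpha .\]
For real $n\ge1$ let $N(n)$ be an independent Poisson variable with mean $n$, and set
$\Po_n:=\U_{N(n)}$. Throughout, $Y_n$ stands for either $\O^{d,\alpha}(\U_n)$ (the binomial model) or
$\O^{d,\alpha}(\Po_n)$ (the Poisson model), and statements about $Y_n$ hold in both.
Write $\kappa_k$ for the $k$th cumulant, and set
\[ \sigma_n^2:=\Var[Y_n],\quad Z_n:=\frac{Y_n-\Exp Y_n}{\sigma_n},\quad
s_k(n):=\sum_{1\le i\le n}i^{-kp},\quad \ell_k(n):=\frac{s_k(n)}{s_2(n)^{k/2}} .\]
Let $\Phi$ and $\varphi$ be the standard normal distribution function and density.
For comparison we collect the closest earlier results; our proofs do not use them.

\begin{proposition}
\label{old}
\begin{itemize}
\item[(i)] \cite{wade} If $\alpha\le d/2$ then $\sigma_n^2=O(s_2(n))$. If $\alpha>d/2$ then
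$Y_n-\Exp Y_n$ converges in $L^2$.
\item[(ii)] \cite{tt} In the Poisson model with $\alpha\le d/2$, $\sigma_n^2$ has exact order $s_2(n)$.
The Kolmogorov and Wasserstein distances from $Z_n$ to the normal law are $O(n^{-1/2})$ if
$\alpha<d/4$, and $O(n^{2p-1+\eps})$ for every $\eps>0$ if $d/4\le\alpha<d/2$.
If $\alpha=d/2$, the Wasserstein distance is $O(1/\log n)$.
\end{itemize}
\end{proposition}

Our first result concerns the cumulants.

\begin{theorem}
\label{cum}
Suppose $d\in\N$ and $\alpha>0$.
\begin{itemize}
\item[(i)] There is $C\in(0,\infty)$ such that for all $k\in\N$ and $n\ge1$
\[ |\kappa_k(Y_n)|\le C^k\,k!\,s_k(n).\]
\item[(ii)] For each $k\in\N$ there is $\gamma_k=\gamma_k(\alpha)\in\R$ such that as $n\to\infty$
\[ \kappa_k(Y_n)=(\gamma_k+o(1))\times
\begin{cases} n^{1-kp} & \text{if } \alpha<d/k,\\ \log n & \text{if } \alpha=d/k,\\
1 & \text{if } \alpha>d/k.\end{cases}\]
Moreover $\gamma_2>0$, and for $\alpha\ge d/k$ the constant $\gamma_k$ is the same in the two models.
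\end{itemize}
\end{theorem}

Let $\lambda_k:=\kappa_k(Z_n)$, and define polynomials $P_j$ by the formal identity
\[ \exp\Big(\sum_{k\ge3}\frac{\lambda_k}{k!}x^kw^{k-2}\Big)=\sum_{j\ge0}P_j(x)w^j .\]
For $m\ge2$, the Edgeworth density $\varphi_{m,n}$ is the function with Fourier transform
$\e^{-u^2/2}\sum_{j\le m-2}P_j(\ri u)$. For example $\varphi_{2,n}=\varphi$ and
$\varphi_{3,n}(x)=\varphi(x)(1+\lambda_3(x^3-3x)/6)$.

\begin{theorem}
\label{edge}
Suppose $d\in\N$, $\alpha\in(0,d/2]$ and $m\ge2$. Then as $n\to\infty$
\[ \int_\R(1+|x|)\,\big|\Pr(Z_n\in\ud x)-\varphi_{m,n}(x)\,\ud x\big|=O(\ell_{m+1}(n)).\]
\end{theorem}

The left-hand side controls the total variation, Kolmogorov and Wasserstein distances.
Taking $m=2$, all three distances from $Z_n$ to the normal law are $O(R_n)$, where
\[ R_n:=\begin{cases} n^{-1/2} & \text{if } \alpha<d/3,\\ n^{-1/2}\log n & \text{if } \alpha=d/3,\\
n^{3p-(3/2)} & \text{if } d/3<\alpha<d/2,\\ (\log n)^{-3/2} & \text{if } \alpha=d/2.\end{cases}\]
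It is natural to ask whether $R_n$ is always the true order. It is, apart from finitely many exceptions,
and the exceptions cannot be dropped. Set $\mathcal D_n:=\sup_x|\Pr(Z_n\le x)-\Phi(x)|$.

\begin{theorem}
\label{rate}
Suppose $d\in\N$.
\begin{itemize}
\item[(i)] For $\alpha\in(0,d/2]$,
\[ \lim_{n\to\infty}\frac{\mathcal D_n}{R_n}=\frac{|\gamma_3(\alpha)|}{6\sqrt{2\pi}\,\gamma_2(\alpha)^{3/2}} .\]
\item[(ii)] This limit is non-zero for all but finitely many $\alpha\in(0,d/2]$.
\item[(iii)] For $\alpha=d/2$ there is a least $k\ge3$ with $\gamma_k(d/2)\neq0$, and
$(\log n)^{k/2}\mathcal D_n$ has a limit in $(0,\infty)$.
\item[(iv)] If $d=1$ then $\gamma_3(1/2)>0$, so $k=3$ in (iii). However, $\gamma_3(\alpha)=0$ for some
$\alpha\in(1/3,1/2)$.
\end{itemize}
\end{theorem}

\rems
(a) The rate $R_n$ improves on Proposition \ref{old}(ii) throughout $[d/4,d/2]$. This includes the
Euclidean length ($\alpha=1$) in dimensions $2$, $3$ and $4$, where $R_n$ is
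$(\log n)^{-3/2}$, $n^{-1/2}\log n$ and $n^{-1/2}$ respectively.\\
(b) Theorem \ref{cum}(i) and Chernoff's bound give, for every $\alpha>0$,
\[ \Pr(|Y_n-\Exp Y_n|\ge x)\le2\exp(-c\min\{x,x^2/s_2(n)\}).\]
So for $\alpha>d/2$ the convergence in Proposition \ref{old}(i) holds in $L^k$ for every $k$.\\
(c) For $\alpha=d/2$ we also prove that $X_n-\Exp X_n$ converges in the mod-Gaussian sense of \cite{fmn}
on the whole complex plane; see Lemma \ref{psi}.\\

We have not identified the exceptional set in Theorem \ref{rate}(ii). In particular, we do not know
whether it can contain $d/3$, or whether the integer $k$ in part (iii) equals $3$ when $d\ge2$.

Section \ref{prel} contains the main estimate, on joint cumulants of hard-core counts.
Theorems \ref{cum}, \ref{edge} and \ref{rate} are proved in Sections \ref{seccum}, \ref{secedge} and
\ref{secrate}.

\section{Preliminaries}
\label{prel}

The constants $c,C\in(0,\infty)$ may change from line to line. They may depend on $d$, $\alpha$ and the
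order $k$ or $m$, except that in a bound of the form $C^kk!$ they do not depend on $k$.
Write $|A|$ for the volume of $A$, $B(\bx;r)$ for the closed ball, $v_d$ for the volume of the unit ball,
$\Delta:=\sqrt d$ and $W(\bx;r):=W\cap B(\bx;r)$. By convexity,
\begin{equation}
\label{vol}
(r/\Delta)^d\le|W(\bx;r)|\le v_dr^d \qquad (\bx\in W,\ 0<r\le\Delta).
\end{equation}

Given a sequence of points, say that a term is {\em counted at scale $r$} if it has no predecessor
within distance $r$. Let $M(r)$ be the number of such terms. The first term is always counted, and it is the
only one counted at scale $\Delta$. Hence the total weight of the ONG on the sequence is
\begin{equation}
\label{layer}
\int_{(0,\Delta]}M(r)\,\theta(\ud r),\quad\text{where}\quad
\theta(\ud r):=\alpha r^{\alpha-1}\ud r-\Delta^\alpha\delta_\Delta(\ud r).
\end{equation}

\begin{lemma}
\label{pack}
\begin{itemize}
\item[(i)] At most $Cr^{-d}|A+B({\bf 0};r)|$ points of a set $A$ are counted at scale $r$.
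In particular $M(r)\le Cr^{-d}$ for $r\le\Delta$.
\item[(ii)] Inserting, deleting or moving one point changes $M(r)$ by at most $C$.
\end{itemize}
\end{lemma}
\proof Counted points are more than $r$ apart, which gives (i). Inserting or deleting $\by$ affects only
points of $B(\by;r)$, so (ii) follows from (i). $\qed$\\

To treat the two models together, fix $q\in(0,1]$ and make $j$ independent trials. Each trial produces a
uniform point of $W$ with probability $q$, and nothing otherwise. Let $\eta\subset W$ be a finite set, regarded
as preceding all the trials, and let $M^\eta_j(r)$ be the number of {\em new} points counted at scale $r$.
For $\br=(r_1,\ldots,r_k)\in(0,\Delta]^k$, with least and greatest entries $r_{\min}$ and $r_{\max}$, set
\[ F^\eta_j(z):=\Exp\exp\Big(\sum_{l=1}^kz_lM^\eta_j(r_l)\Big),\qquad z\in\C^k .\]
Let $K^\eta_j(\br)$ be the joint cumulant of $M_j^\eta(r_1),\ldots,M_j^\eta(r_k)$.
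The next lemma is the main estimate. The point of (\ref{key2}) is that only the largest radius appears.

\begin{lemma}
\label{key}
There are $\delta,C\in(0,\infty)$, depending only on $d$, such that on
$\{\|z\|_1\le\delta\}$ the function $F_j^\eta$ has a logarithm $\Lambda_j^\eta$ vanishing at $0$, and
\begin{align}
\label{key1} |\Lambda^\eta_j(z)|&\le C\min\{jq,r_{\min}^{-d}\},\\
\label{key2} |K^\eta_j(\br)|&\le C^kk!\min\{jq,r_{\max}^{-d}\},\\
\label{key3} |K^\eta_j(\br)-K^\emptyset_i(\br)|&\le C^kk!\,(\card(\eta)+q|j-i|).
\end{align}
\end{lemma}
\proof Set $C_0:=v_d\Delta^d\ge1$ and $\delta:=1/(24C_0)$, and fix $z$ with $\|z\|_1\le\delta$.

A {\em word} is a finite sequence $w=((\by_1,l_1),\ldots,(\by_m,l_m))$ in $W\times\{1,\ldots,k\}$.
Put $A_w:=\bigcup_iW(\by_i;r_{l_i})$ and $a(w):=|A_w|\le1$. The complex measures on words form a Banach
algebra, with the total variation norm and the product induced by concatenation. Its unit $1$ is the point
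mass at the empty word. For each $\eta$, the map
\[ \chi_\eta(\mu):=\int\1\{\eta\cap A_w=\emptyset\}\,\mu(\ud w)\]
is linear and multiplicative, with norm $1$. Let $\mu^\by$ be the restriction of $\mu$ to
$\{w:\by\in A_w\}$. Then
\begin{equation}
\label{alg}
\chi_{\eta\cup\{\by\}}(\mu)=\chi_\eta(\mu-\mu^\by),\qquad \int_W\mu^\by\,\ud\by=a\mu .
\end{equation}
Let $\beta_\by$ give mass $z_l$ to the one-letter word $(\by,l)$, for each $l$. A point arriving at $\by$,
with predecessors $\eta$, contributes $\chi_\eta(\beta_\by)$ to the exponent in $F$.

Using power series for $\exp$ and $\log$, define $\mu_0:=0$ and
\begin{equation}
\label{rec}
g_j:=\int_W\big(\exp(\beta_\by-\mu_j^\by)-1\big)\ud\by,\qquad \mu_{j+1}:=\mu_j+\log(1+qg_j).
\end{equation}
We check below that $\|g_j\|\le1/7$, so the definition makes sense. Conditioning on the first trial gives
\[ F_{j+1}^\eta=(1-q)F_j^\eta+q\int_W\e^{\chi_\eta(\beta_\by)}F_j^{\eta\cup\{\by\}}\ud\by .\]
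So if $F_j^\eta=\exp\chi_\eta(\mu_j)$ for all $\eta$, then by (\ref{alg})
$F_{j+1}^\eta=F_j^\eta(1+q\chi_\eta(g_j))=\exp\chi_\eta(\mu_{j+1})$. As $\mu_j$ is continuous in $z$,
induction gives $\Lambda_j^\eta=\chi_\eta(\mu_j)$.

Separating the linear terms in (\ref{rec}), we have
\begin{align}
\label{rec2}
\mu_{j+1}=(1-qa)\mu_j&+q\int_W\beta_\by\ud\by
+q\sum_{m\ge2}\frac1{m!}\int_W(\beta_\by-\mu_j^\by)^m\ud\by\nonumber\\
&+\sum_{m\ge2}\frac{(-1)^{m-1}}m(qg_j)^m .
\end{align}
For a positive measure $\mu$ on non-empty words, set $\nu_\by:=|\beta_\by|+\mu^\by$,
$g:=\int_W(\exp\nu_\by-1)\ud\by$ and
\[ \Psi(\mu):=\int_W|\beta_\by|\ud\by+\sum_{m\ge2}\frac1{m!}\int_W\nu_\by^m\ud\by+\sum_{m\ge2}\frac{g^m}m .\]
Let $\bar\mu_0:=0$ and $\bar\mu_{j+1}:=a^{-1}\Psi(\bar\mu_j)$. Since $\Psi$ is monotone,
$\bar\mu_j\le\bar\mu_{j+1}$. If $|\mu_j|\le\bar\mu_j$, then (\ref{rec2}) gives
$|\mu_{j+1}|\le(1-qa)\bar\mu_j+qa\bar\mu_{j+1}\le\bar\mu_{j+1}$. We claim that for all $j$
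\begin{equation}
\label{local}
\sup_{\bx\in W}\|\bar\mu_j^\bx\|\le2C_0\delta .
\end{equation}

Suppose that $\mu=\bar\mu_j$ satisfies (\ref{local}). Put $f(w):=\1\{\bx\in A_w\}/a(w)$, so that
$\|\bar\mu_{j+1}^\bx\|$ is the integral $\Psi(\mu)(f)$. The function $f$ is subadditive under concatenation.
Hence $\nu^m(f)\le m\|\nu\|^{m-1}\nu(f)$ for any positive $\nu$ on non-empty words. By (\ref{vol}) and (\ref{alg}),
\[ \int_W|\beta_\by|(f)\ud\by\le C_0\delta,\qquad
\int_W\mu^\by(f)\ud\by=\mu(af)=\|\mu^\bx\|\le2C_0\delta .\]
Also $\|\nu_\by\|\le3C_0\delta=1/8$. With $b:=\e^{1/8}-1<1/7$, it follows that $\|g\|\le b$,
$g(f)\le3C_0\delta(1+b)$, and
\[ \Psi(\mu)(f)\le C_0\delta\Big(1+3b+\frac{3b(1+b)}{1-b}\Big)
=C_0\delta\Big(1+\frac{6b}{1-b}\Big)\le2C_0\delta .\]
By induction, (\ref{local}) holds, $|\mu_j|\le\bar\mu_j$ and $\|g_j\|\le1/7$ for all $j$.

Three consequences follow. First, $\|\mu_{j+1}-\mu_j\|\le q$ by (\ref{rec}). Second,
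$|\chi_\eta(\mu_j)-\chi_\emptyset(\mu_j)|\le\card(\eta)$ by (\ref{local}). Third,
$\int a\,\ud|\mu_j|\le1$ by (\ref{alg}) and (\ref{local}), so by (\ref{vol}) the words that contain the label
$l$ have $|\mu_j|$-measure at most $(\Delta/r_l)^d$. The first and third facts give (\ref{key1}).

By (\ref{rec}), the restriction of $\mu_j$ to words without the label $l$ is the measure obtained on setting
$z_l=0$. Thus
\[ \big|\Lambda_j^\eta(z)-\Lambda_j^\eta(z)|_{z_l=0}\big|\le(\Delta/r_l)^d .\]
The subtracted term does not contribute to $K_j^\eta=\partial_1\cdots\partial_k\Lambda_j^\eta(0)$.
Choose $l$ with $r_l=r_{\max}$, and apply Cauchy's estimate on the polydisc of radius $\delta/k$,
using $k^k\le\e^kk!$. Together with (\ref{key1}) this gives (\ref{key2}). In the same way the first two facts
give (\ref{key3}). $\qed$\\

Take $\eta=\emptyset$. The binomial model is the case $q=1$, $j=n$. The Poisson model is the limit
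$j\to\infty$ with $q=n/j$, and the infinite sequence $(\bU_i)$ is the limit $j\to\infty$ with $q=1$.
Write $\Lambda_n(z;\br)$ and $K_n(\br)$ for the quantities in the model under consideration, and
$\Lambda_\infty(z;\br)$ and $K_\infty(\br)$ for those of the infinite sequence. The counts are bounded, so
(\ref{key1}) and (\ref{key2}) pass to these limits, with $jq$ replaced by $n$ or $\infty$.

The next lemma transfers estimates at real $z$ to cumulants.

\begin{lemma}
\label{interp}
Suppose $f$ is analytic on a polydisc of radius $\rho$ about $0$ in $\C^k$, with $|f|\le A$ throughout
and $|f|\le\eps A$ at real points. Then
$|\partial_1\cdots\partial_kf(0)|\le C(k,\rho)A\eps^{4/5}$.
\end{lemma}
\proof We may assume $\eps\le1$. Let $h:=\eps^{1/(5k)}\rho/2$. On $[-h,h]^k$, the Taylor polynomial of $f$
of degree $5k-1$ is bounded by $\eps A+CAh^{5k}\le CA\eps$. All norms on polynomials of this degree
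are equivalent, so after rescaling we see that its coefficient of $z_1\cdots z_k$ is at most $CA\eps h^{-k}$.
$\qed$

\begin{lemma}
\label{lim}
For $\br\in(0,\infty)^k$ the limits
\[ L(\br):=\lim_{n\to\infty}n^{-1}K_n(n^{-1/d}\br),\qquad
L_\infty(\br):=\lim_{n\to\infty}n^{-1}K_\infty(n^{-1/d}\br)\]
exist, and $L_\infty$ is homogeneous of degree $-d$. For $\br\in(0,\Delta]^k$,
\begin{align}
\label{estA} |K_\infty(\br)-L_\infty(\br)|&\le Cr_{\min}^{(4/5)-d},\\
\label{estB} |K_n(\br)-K_\infty(\br)|&\le Cr_{\min}^{-d}\exp(-cnr_{\min}^d).
\end{align}
\end{lemma}
\proof Fix real $z$ with $\|z\|_1\le\delta$, and let $a_n$ be $\Lambda_n(z;n^{-1/d}\br)$ or
$\Lambda_\infty(z;n^{-1/d}\br)$. By scaling, $a_n$ refers to radii $\br$ in a cube of volume $n$.
Fix $m$ with $r_{\max}\le\Delta m^{1/d}$, and place in this cube a grid of
$J:=\lfloor(n/m)^{1/d}\rfloor^d$ cubes of volume $m$. If a point is further than $r_l$ from the boundary of its
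small cube, its status at scale $r_l$ depends only on that cube. So by Lemma \ref{pack}(i),
$\sum_lz_lM(r_l)$ differs from the sum of the $J$ corresponding quantities for the small cubes by at most
$CJm^{1-(1/d)}r_{\min}^{1-d}+o(n)$, deterministically.

In the Poisson model, and for the infinite sequence, the small cubes are independent. Hence
\begin{equation}
\label{add}
\limsup_{n\to\infty}|a_n/n-a_m/m|\le Cm^{-1/d}r_{\min}^{1-d},
\end{equation}
and $a_n/n$ converges. In the binomial model, restrict to the event that every small cube has exactly $m$
points, given which they are again independent. This event has probability $\pi_m^J\pi_{n-Jm}/\pi_n$, where
$\pi_i:=\e^{-i}i^i/i!\in[c(i+1)^{-1/2},1]$. So $\liminf_na_n/n\ge a_m/m-o(1)$ as $m\to\infty$, and
again $a_n/n$ converges. By (\ref{key1}) and Vitali's theorem, the convergence extends to complex $z$ and to the
derivatives at $0$. This gives the limits, and homogeneity is immediate.
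Lemma \ref{interp} and (\ref{add}) with $m=1$ give (\ref{estA}).

For (\ref{estB}), consider an infinite sequence of trials. Let $\Pr_z$ be its law reweighted by
$\exp(\sum_lz_lM_j^\emptyset(r_l))/F_j^\emptyset(z)$. By Lemma \ref{pack}(ii), under $\Pr_z$ the conditional law of
each trial given the others has density between $c$ and $C$ with respect to its original law.
Divide $W$ into $1/v$ equal cubes of diameter at most $r_{\min}$ and volume $v\ge cr_{\min}^d$.
Let $E$ be the number of these that are empty after $j$ trials. The later trials add at most $E$ to each count.
Any given $i$ cubes are all empty with $\Pr_z$-probability at most $\e^{-cjqvi}$. Expanding $\e^E$ as a product over cubes,
\[ |\Lambda_\infty-\Lambda^\emptyset_j|\le\log\Exp_z[\e^E]
\le v^{-1}\log\big(1+(\e-1)\e^{-cjqv}\big)\le Cr_{\min}^{-d}\exp(-cjqr_{\min}^d).\]
This applies to both models, and Lemma \ref{interp} gives (\ref{estB}). $\qed$

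\section{Proof of Theorem \ref{cum}}
\label{seccum}

We begin with a lower bound for the variance. For the Poisson model with $\alpha\le d/2$ such a bound
is due to \cite{tt}. Let $\F_i$ be the $\sigma$-field generated by $\U_i$.

\begin{lemma}
\label{lower}
For every $\alpha>0$, $\liminf_{n\to\infty}\sigma_n^2/s_2(n)>0$.
\end{lemma}
\proof By conditioning on $N(n)$ it suffices to treat $X_n$. Fix $i\in\{2,\ldots,n\}$, and let $D(\bx)$ be the
distance from $\bx$ to $\U_{i-1}$. Computing $\Exp[D_j^\alpha\mid\F_i]$ for $j>i$, we find that
$\Exp[X_n\mid\F_i]$ is an $\F_{i-1}$-measurable variable plus $\xi(\bU_i)$, where
\[ \xi(\by):=D(\by)^\alpha-\int_0^\Delta\alpha r^{\alpha-1}\int_W
\1\{\|\bx-\by\|\le r<D(\bx)\}\,\omega(\bx,r)\,\ud\bx\,\ud r\]
and $\omega(\bx,r):=\sum_{l=0}^{n-i-1}(1-|W(\bx;r)|)^l\le|W(\bx;r)|^{-1}$.

Let $h:=i^{-1/d}$ and $\eps\in(0,1/2)$. For large $i$, choose at least $ci$ disjoint balls $B(\bx_0;3h)$ in $W$.
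Call $\bx_0$ a {\em hole} if $B(\bx_0;h)$ contains no point of $\U_{i-1}$ and $D\le\eps h$ on its boundary.
For fixed $\eps$ this has probability at least $c$.

Suppose $\bx_0$ is a hole and $\|\by-\bx_0\|\le\eps h$. We have
$D(\bx)\le\big|\|\bx-\bx_0\|-h\big|+\eps h$, so the indicator above vanishes unless
$\|\bx-\bx_0\|+r<(1+\eps)h$. Therefore
\[ h^{-\alpha}\xi(\by)\ge(1-\eps)^\alpha-\int_0^{1+\eps}\alpha t^{\alpha-1}
\min\Big\{1,\Big(\frac{1+\eps-t}t\Big)^d\Big\}\ud t=:b .\]
At $\eps=0$ we have $b>0$, so we may fix $\eps>0$ with $b>0$. On the other hand $\xi\le D^\alpha$. So
$\xi\le bh^\alpha/2$ on a ball of radius $ch$ about a point of $\U_{i-1}$ next to the hole.

If there are $H$ holes, then $\{\xi\ge bh^\alpha\}$ and $\{\xi\le bh^\alpha/2\}$ both have volume at least $cH/i$.
The $i$th martingale difference of $X_n$ thus has variance at least
$ch^{2\alpha}\Exp[(H/i)^2]\ge ci^{-2p}$ for large $i$. Summing over $i$ proves the lemma. $\qed$\\

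\noindent
{\bf Proof of Theorem \ref{cum}.} By (\ref{layer}) and multilinearity,
\begin{equation}
\label{rep}
\kappa_k(Y_n)=\int K_n(\br)\,\theta^{\otimes k}(\ud\br).
\end{equation}
We have $|\theta|((0,r])\le2r^\alpha$ and
$\min\{n,r^{-d}\}\le1+\sum_{1\le i\le n}\1\{r\le i^{-1/d}\}$. Hence
\begin{equation}
\label{sum}
\int\min\{n,r_{\max}^{-d}\}\,|\theta|^{\otimes k}(\ud\br)\le(2\Delta^\alpha)^k+2^ks_k(n).
\end{equation}
Since $s_k(n)\ge1$, part (i) follows from (\ref{key2}).

For part (ii), note that the atom of $\theta$ contributes $O(1)$ to (\ref{rep}). If $\alpha<d/k$,
rescale $\br$ by $n^{-1/d}$. The integrand $n^{-1}K_n(n^{-1/d}\br)$ is dominated by
$C\min\{1,r_{\max}^{-d}\}$, so the claim holds with
\begin{equation}
\label{gleft}
\gamma_k=\alpha^k\int_{(0,\infty)^k}L(\br)(r_1\cdots r_k)^{\alpha-1}\ud\br .
\end{equation}

Next suppose $\alpha>d/k$. Use (\ref{estB}) where $r_{\min}\ge n^{-1/(2d)}$, and the bound
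$|K_n|+|K_\infty|\le C\prod_lr_l^{-d/k}$ elsewhere. This gives
\begin{equation}
\label{gright}
\kappa_k(Y_n)=\gamma_k+O(n^{-c}),\qquad \gamma_k=\int K_\infty(\br)\,\theta^{\otimes k}(\ud\br).
\end{equation}

Finally, write $\br=\rho\bu$ with $\rho=r_{\max}$. Away from the atom,
$\theta^{\otimes k}(\ud\br)=k\alpha\rho^{k\alpha-1}\ud\rho\,\Pi_\alpha(\ud\bu)$. Here $\Pi_\alpha$ is the
probability law under which a uniformly chosen coordinate equals $1$ and the others are independent with density
$\alpha u^{\alpha-1}$ on $(0,1)$. If $\alpha=d/k$, the range $\rho\notin[n^{-1/d},1]$ contributes $O(1)$.
Substituting $\rho=n^{-t/d}$,
\[ \kappa_k(Y_n)=O(1)+\log n\int_0^1\int n^{-t}K_n(n^{-t/d}\bu)\,\Pi_\alpha(\ud\bu)\,\ud t .\]
The integrand is bounded, by (\ref{key2}), and tends to $L_\infty(\bu)$ for $t\in(0,1)$, by Lemma \ref{lim}.
So the claim holds with
\begin{equation}
\label{gcrit}
\gamma_k=\int L_\infty\,\ud\Pi_\alpha .
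\end{equation}
The constants in (\ref{gright}) and (\ref{gcrit}) involve only the infinite sequence, so they do not depend on
the model. Lemma \ref{lower} gives $\gamma_2>0$. $\qed$

\section{Proof of Theorem \ref{edge}}
\label{secedge}

Theorem \ref{cum} controls the characteristic function of $Y_n$ near the origin. Two lemmas deal with the
remaining frequencies. The first extracts independent summands from shielded regions, a device familiar from
\cite{avbert,pp}.

\begin{lemma}
\label{smooth}
Suppose $\alpha\le d/2$. For large $n$ there is an event $G$ with $\Pr(G^c)\le C\e^{-cn}$ and
\[ \big|\Exp[\e^{\ri tY_n}\1_G]\big|\le(1+ct^2n^{-2p})^{-cn}\qquad(t\in\R).\]
\end{lemma}
\proof By conditioning on $N(n)\in[n/2,2n]$ it suffices to treat $X_n$. Divide $W$ into cubes of side
$h:=1/\lfloor n^{1/d}\rfloor$. Divide each cube into $J^d$ equal subcubes, for a fixed odd $J>2\Delta+1$, and set
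$\rho:=h/(10J)$. Call $\bU_i$ {\em early} if $i\le n/2$ and {\em late} otherwise. Call a cube {\em good} if
\begin{itemize}
\item it contains exactly $J^d$ early points, one within $\rho$ of the centre of each subcube; and
\item it contains exactly one late point $\by$, which is within $\rho$ of the early point $\bx$ in the central subcube.
\end{itemize}
The probability that a cube is good has a positive limit. Moving one point changes the number of good cubes by at
most $2$. By the bounded differences inequality \cite{mcd}, for small $c$ the event $G$ that there are at least $cn$
good cubes has $\Pr(G^c)\le C\e^{-cn}$.

In a good cube, the nearest predecessor of $\by$ is $\bx$. Moreover no later point is joined to $\by$. Indeed, such
a point lies outside the cube, and the segment from it to $\by$ meets the boundary of the cube at distance at least
$h/2-2\rho>\Delta h/J$ from $\by$. There is an early point within $\Delta h/J$ of this crossing, and it is closer
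than $\by$.

Condition on the early points, the cube containing each late point, the set of good cubes, and the late points
outside good cubes. Then $X_n$ is a constant plus $\rho^\alpha\sum V_i^p$, with one independent uniform variable
$V_i$ on $(0,1)$ for each good cube. The density of $V_i^p$ has bounded variation, so its characteristic function
$g$ satisfies $|g(u)|\le C/|u|$. Also $|g(u)|<1$ for $u\ne0$, and $|g(u)|^2\le1-cu^2$ near $0$. Thus
$|g(u)|^2\le(1+cu^2)^{-1}$ for all $u$, and the lemma follows. $\qed$\\

When $\alpha=d/2$, Lemma \ref{smooth} says little for bounded $t$. For this case define
\[ \psi_n(z):=\Exp\exp\big(z(X_n-\Exp X_n)-z^2\Var[X_n]/2\big).\]

\begin{lemma}
\label{entire}
Suppose $\alpha=d/2$. Then $|\psi_n(z)|\le\exp(C(1+|z|)^6)$ for all $z\in\C$ and $n\in\N$.
\end{lemma}
\proof Set $T:=(1+|z|)^2$ and $R:=(\eps/T)^{1/d}$, for a small constant $\eps$. Let $\tau$ be the minimum of $n$ and
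the first $j$ such that every point of $W$ is within $R$ of $\U_j$. Dividing $W$ into cubes of diameter at most $R$
shows that $\Pr(\tau>j)\le CT\e^{-cj/T}$.

Given $\F_\tau$, the variable $X_n-X_\tau$ has the law of $\int M^\eta_{n-\tau}\,\ud\theta$ with $q=1$ and $\eta=\U_\tau$,
and the integrand vanishes for $r>R$. Let $\kappa_k'$ be its conditional cumulants. For $k\ge3$, (\ref{key2}) gives
\begin{equation}
\label{high}
|\kappa_k'|\le C^kk!\int_0^R\rho^{-d}\,k\alpha\rho^{k\alpha-1}\ud\rho\le3C^kk!\,R^{(k-2)d/2}.
\end{equation}
If $\eps$ is small enough, the conditional cumulant series therefore converges on a disc containing $z$, and its terms
with $k\ge3$ sum to $O(T)$.

For $k\in\{1,2\}$, (\ref{key2}) and (\ref{key3}) bound $|K^\eta_{n-\tau}-K_n|$ by $C\min\{\tau,r_{\max}^{-d}\}$.
So by (\ref{sum}), $|\kappa_k'-\kappa_k(X_n)|\le Cs_k(\tau)\le C\sqrt\tau$. Similarly
$0\le X_\tau\le C\sqrt\tau$, by Lemma \ref{pack}(i). Hence
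\[ |\psi_n(z)|\le\Exp\exp(CT\sqrt\tau)\le\e^{CT^3}\,\Exp[\e^{c\tau/(2T)}]\le\e^{CT^3}. \quad\qed\]

\noindent
{\bf Proof of Theorem \ref{edge}.} We adapt the classical argument for independent summands \cite{petrov}.
Write $\sigma=\sigma_n$, which tends to infinity. By Theorem \ref{cum}, for $k\ge3$,
\begin{equation}
\label{lam}
|\lambda_k|\le C^kk!\,\ell_k,\qquad |\lambda_k|\le C^kk!\,\sigma^{2-k}.
\end{equation}
We have $\ell_k\le\ell_{m+1}\le1$ for $k\ge m+1$, and H\"older's inequality gives
$\ell_k\le\ell_{m+1}^{(k-2)/(m-1)}$ for $3\le k\le m+1$. So for each $j\ge m-1$ the coefficients of $P_j$ are
$O(\ell_{m+1})$. Also $\ell_{m+1}\ge c\sigma^{-m-1}$. It therefore suffices to prove the theorem with
$\varphi_{m,n}$ replaced by $\varphi^*:=\varphi_{m+4,n}$, and with error $O(\sigma^{-m-1})$.
Call a quantity {\em negligible} if it is $O(\sigma^{-A})$ for every $A$.

By (\ref{lam}) there is $\delta_1>0$ such that
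$|\sum_{k\ge3}\lambda_k(\ri u)^kw^{k-2}/k!|\le u^2/4$ whenever $|uw|\le2\delta_1\sigma$.
Apply Cauchy's estimate in $w$ to the exponential of this series, and evaluate at $w=1$. For
$|u|\le\delta_1\sigma$ this gives
\begin{equation}
\label{small}
\big|\Exp[\e^{\ri uZ_n}]-\widehat{\varphi^*}(u)\big|\le C(|u|/\sigma)^{m+3}\e^{-u^2/4}.
\end{equation}
The integral of $|\widehat{\varphi^*}|$ over $|u|>\delta_1\sigma$ is negligible.

We claim that the same is true of $|\Exp[\e^{\ri uZ_n}\1_G]|$. Put $t=u/\sigma$. For $0<t_0\le n^p$,
Lemma \ref{smooth} gives
\[ \int_{|t|>t_0}\big|\Exp[\e^{\ri tY_n}\1_G]\big|\ud t
\le(1+ct_0^2n^{-2p})^{-cn/2}\int_\R\frac{\ud t}{1+ct^2}\le C\exp(-ct_0^2n^{1-2p}).\]
If $p<1/2$, take $t_0=\delta_1$ to obtain the claim. If $p=1/2$, take $t_0=(\log n)^{1/5}$, which again gives a
negligible bound. For $\delta_1\le|t|\le t_0$, Lemmas \ref{lower} and \ref{entire} show that for large $n$
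\[ \big|\Exp[\e^{\ri tX_n}]\big|\le\exp\big(-ct^2\log n+C(1+|t|)^6\big)\le n^{-c}.\]
Conditioning on $N(n)$ gives the same bound in the Poisson model. Since $\Pr(G^c)\le C\e^{-cn}$, the claim follows.

By (\ref{small}) and Fourier inversion, the measure $\Pr(Z_n\in\cdot\,,G)$ has a density $f$ with
$\sup|f-\varphi^*|\le C\sigma^{-m-3}$. Hence
\[ \int_{|x|\le\sigma}(1+|x|)|f(x)-\varphi^*(x)|\ud x\le C\sigma^{-m-1}.\]
By (\ref{lam}), every moment of $Z_n$ is bounded in $n$. So the contributions of $|x|>\sigma$ and of $G^c$ are
negligible. $\qed$

\section{Proof of Theorem \ref{rate}}
\label{secrate}

The main task is to show that certain constants are non-zero. We start with the third cumulant.

\begin{lemma}
\label{zeros}
The function $\gamma_3$ has finitely many zeros in $(0,d/2]$.
\end{lemma}
\proof Let $\mathcal Mf(\alpha):=\int_{(0,\infty)^3}f(\br)(r_1r_2r_3)^{\alpha-1}\ud\br$. The real $\alpha$ for which
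this converges absolutely form an interval, and $\mathcal Mf$ is analytic in the corresponding open strip.
By (\ref{gleft}) and (\ref{gright}),
\[ \gamma_3=\alpha^3\mathcal ML\ \text{ on }(0,d/3),\qquad
\gamma_3=\alpha^3\mathcal M(K_\infty\1_{\{r_{\max}\le\Delta\}})\ \text{ on }(d/3,\infty).\]
The atom of $\theta$ plays no part in the second formula, since $M(\Delta)=1$ for the infinite sequence.
Call these two analytic functions the left and right branches. We show that neither vanishes identically, and that
zeros do not accumulate at $d/3$ or at $0$.

{\em The point $d/3$.} Write $\br=\rho\bu$ as in Section \ref{seccum}. By homogeneity, the transforms of
$L_\infty\1_{\{\rho\le\Delta\}}$ and $L_\infty\1_{\{\rho>1\}}$ extend meromorphically to ${\rm Re}\,\alpha>0$.
Both $|K_\infty-L_\infty|$ and $|L-L_\infty|$ are at most $C\rho^{-d}$. The first is also bounded by (\ref{estA}), and
(\ref{estB}) bounds the second by $Cr_{\min}^{-d-1}$. Taking geometric means with weights $7/8$ and $1/8$,
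\[ |K_\infty-L_\infty|\le C\rho^{-d+(1/10)}u_{\min}^{-d/8},\qquad
|L-L_\infty|\le C\rho^{-d-(1/8)}u_{\min}^{-(d+1)/8}.\]
Now $u_{\min}^{-b}$ is $\Pi_\alpha$-integrable for $b<\alpha$, and $(d+1)/8<d/3$. So the transforms of
$(K_\infty-L_\infty)\1_{\{\rho\le\Delta\}}$ and $(L-L_\infty)\1_{\{\rho>1\}}$ are analytic near $d/3$, as is that of
$L\1_{\{\rho\le1\}}$. Thus each branch extends meromorphically across $d/3$.

{\em The right branch.} For $\alpha\ge2d$ we have $\gamma_3=\kappa_3(X)$, where $X:=\sum_{i\ge2}D_i^\alpha$.
By (\ref{layer}) and Lemma \ref{pack}(i), $\sum_iD_i^{2d}\le C$. So $D_*:=\max_iD_i<\Delta$ and
$X\le CD_*^{\alpha-2d}$, with $C$ independent of $\alpha$. For $b<b'<\Delta$,
\[ \Exp X\le Cb^{\alpha-2d}+\Pr(D_*>b)^{2/3}\|X\|_3,\qquad \|X\|_3\ge\Pr(D_2>b')^{1/3}(b')^\alpha .\]
Letting $\alpha\to\infty$ and then $b\to\Delta$ shows that $\Exp X/\|X\|_3\to0$. Since
$\kappa_3(X)\ge\|X\|_3^3-3\|X\|_3^2\,\Exp X$, the right branch is positive for large $\alpha$.

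{\em The left branch, Poisson model.} Use radii $n^{-1/d}\br$, with $r_{\max}\le1$, and real $z$ with
$\|z\|_1\le\delta$. Put $\zeta:=z_1+z_2+z_3$. Given $N(n)=j$ and its predecessors, each point is counted at all three
scales except with probability at most $v_dr_{\max}^dj/n$. The conditional log-Laplace transform is therefore
$j\zeta+O(r_{\max}^dj^2/n)$, and it is also at most $j$. Average over $j$; the values $j>Cn$ contribute at most
$\e^{-2n}$ if $C$ is large. We obtain
\[ \lim_{n\to\infty}n^{-1}\Lambda_n(z;n^{-1/d}\br)=\e^\zeta-1+O(r_{\max}^d).\]
By Lemma \ref{interp}, $L(\br)\to1$ as $r_{\max}\to0$. Since $|L|\le C\min\{1,r_{\max}^{-d}\}$, (\ref{gleft}) gives
$\gamma_3(\alpha)\to1$ as $\alpha\downarrow0$. This settles the Poisson model.

{\em The left branch, binomial model.} Here we continue $\mathcal ML$ to negative $\alpha$ and find a pole.
Suppose $r_1\le r_2\le r_3$ with $r_1\le1$, and write $\hat r:=\min\{r,1\}$. Let $S_l$ be the number of edges of length
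at most $n^{-1/d}r_l$, so $S_l=n-M(n^{-1/d}r_l)$. For small real $z_2,z_3$ let $\Pr_z$ be the law reweighted by
$\exp(z_2S_2+z_3S_3)$, and put $f_n(z_2,z_3):=n^{-1}\Exp_zS_1$. By (\ref{key1}) and Cauchy's estimate, $f_n$ extends
analytically to a fixed polydisc, on which it is bounded uniformly in $n$ and $\br$. Moreover
$\partial_2\partial_3f_n(0)\to-L(\br)$.

Under $\Pr_z$, the conditional density of $\bU_j$ given the other points is proportional to $w(\by)$, where
$\log w(\by)$ is the change in $z_2S_2+z_3S_3$ on inserting $\by$ in position $j$. By Lemma \ref{pack}(ii),
$c\le w\le C$. Hence $f_n\le Cr_1^d$.

If $r_3\le1$ we can say more. Outside a set of volume $v_dr_3^d$ we have $w=1$, so $\int_Ww=1+O(r_3^d)$.
Call $\bU_i$, $i<j$, {\em isolated} if it is further than $2n^{-1/d}r_3$ from the boundary of $W$ and from every
$\bU_{i'}$ with $i'\ne i,j$. The balls of radius $n^{-1/d}r_1$ about the isolated points are disjoint, and
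$w=\e^{z_2+z_3}$ on them. As the conditional densities are bounded, the $\Pr_z$-expected number of non-isolated points is
$O(nr_3^d)+o(n)$. So $\bU_j$ contributes to $S_1$ with probability
\[ v_dr_1^d\Big(\frac{j-1}n\,\e^{z_2+z_3}+O(r_3^d)+o(1)\Big).\]
Averaging over $j$, we have in both cases
$|f_n-\frac12v_dr_1^d\e^{z_2+z_3}|\le C(r_1\hat r_3)^d+o(1)$. Lemma \ref{interp} gives
\[ \big|L(\br)+\tfrac12v_dr_1^d\big|\le C(r_1\hat r_3)^{4d/5}\le C(\hat r_1\hat r_2\hat r_3)^{2d/5}.\]

Set $L_0(\br):=L(\br)+\frac12v_dr_{\min}^d\1_{\{r_{\max}\le1\}}$. Then
$|L_0|\le C(\hat r_1\hat r_2\hat r_3)^{2d/5}$ everywhere, so $\mathcal ML_0$ converges absolutely on $(-2d/5,0)$.
It also converges absolutely on $(0,d/3)$. Hence it is analytic for $-2d/5<{\rm Re}\,\alpha<d/3$. A direct calculation gives
\[ \mathcal ML(\alpha)=\mathcal ML_0(\alpha)-\frac{3v_d}{(d+\alpha)(d+2\alpha)(d+3\alpha)} .\]
So $\mathcal ML$ is analytic at $0$ and has a pole at $-d/3$. In particular it is not identically zero, and its zeros
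do not accumulate at $0$. $\qed$

\begin{lemma}
\label{psi}
Suppose $\alpha=d/2$. Then $\psi_n$ converges locally uniformly on $\C$ to an entire function $\psi$.
Near $0$ we have $\log\psi(z)=\sum_{k\ge3}\gamma_kz^k/k!$, and as $z\to\infty$ through real values,
\[ \log\psi(z)\sim-\gamma_2z^2\log z .\]
In particular $\gamma_k\ne0$ for some $k\ge3$.
\end{lemma}
\proof Convergence near $0$ follows from Theorem \ref{cum}. It extends to $\C$ by Lemma \ref{entire} and Vitali's theorem.

Let $z\ge1$, take $R$ as in the proof of Lemma \ref{entire}, and set $X_n^-:=\int_{(0,R]}M\,\ud\theta$.
By Lemma \ref{pack}(i), $|X_n-X_n^-|\le CR^{-d/2}\le Cz$. The cumulants of $X_n^-$ of order $k\ge3$ satisfy (\ref{high}).
Hence, uniformly in $n$,
\[ \log\psi_n(z)=-\frac{z^2}2\big(\Var[X_n]-\Var[X_n^-]\big)+O(z^2).\]
By dominated convergence the difference of variances tends to
$\int_{\{r_{\max}>R\}}K_\infty\,\ud\theta^{\otimes2}$ as $n\to\infty$. By the calculation that gave (\ref{gcrit}), this
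integral is asymptotic to $\gamma_2\log(R^{-d})\sim2\gamma_2\log z$ as $z\to\infty$. Since $\gamma_2>0$, the entire
function $\psi$ is not identically $1$. $\qed$

\begin{lemma}
\label{one}
If $d=1$ then $\gamma_3(1/2)>0$, and $\gamma_3(\alpha)\to-\infty$ as $\alpha\downarrow1/3$.
\end{lemma}
\proof First let $\alpha>1$. Let $T_i$ be the total weight of the edges from $\bU_1,\bU_2,\ldots$ when $i$ of the two
endpoints of the interval are present initially. Splitting at the first point gives the equations of \cite{ong}:
\begin{gather*}
T_2\eqd\min\{U,V\}^\alpha+U^\alpha T_2+V^\alpha T_2',\qquad
T_1\eqd U^\alpha+U^\alpha T_2+V^\alpha T_1,\\
T_0\eqd U^\alpha T_1+V^\alpha T_1'.
\end{gather*}
Here $U=1-V$ is uniform on $(0,1)$, primes denote copies, and $U$ and the $T$-variables on each right-hand side are independent.
Thus $m_2:=\Exp T_2=2^{-\alpha}/(\alpha-1)$ and $m_1:=\Exp T_1=(1+m_2)/\alpha$. The centred conditional means given $U$ are
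\begin{gather*}
b_2=\min\{U,V\}^\alpha+m_2(U^\alpha+V^\alpha-1),\qquad b_1=m_1(\alpha U^\alpha+V^\alpha-1),\\
b_0=m_1\Big(U^\alpha+V^\alpha-\frac2{\alpha+1}\Big).
\end{gather*}
Taking variances,
\begin{align*}
A&:=(2\alpha-1)\Var[T_2]=(2\alpha+1)\Exp[b_2^2],\\
B&:=\Var[T_1]-\Var[T_2]=\frac{2\alpha+1}{2\alpha}\big(\Exp[b_1^2]-\Exp[b_2^2]\big).
\end{align*}
Put $h:=(U^{2\alpha}+V^{2\alpha}-1)/(2\alpha-1)$, which is $U\log U+V\log V$ at $\alpha=1/2$.
The third cumulants $w_i:=\kappa_3(T_i)$ satisfy
\begin{align}
\label{w2}
\frac{3\alpha-1}{3\alpha+1}\,w_2&=\Exp[b_2^3]+3A\,\Exp[b_2h],\\
\frac{3\alpha}{3\alpha+1}\,w_1&=\Exp[b_1^3]+3A\,\Exp[b_1h]+3B\,\Exp[b_1V^{2\alpha}]+\frac{w_2}{3\alpha+1},\nonumber\\
w_0&=\Exp[b_0^3]+3\big(A+(2\alpha-1)B\big)\Exp[b_0h]+\frac{2w_1}{3\alpha+1}.\nonumber
\end{align}
These formulae define $w_0$ as a meromorphic function on ${\rm Re}\,\alpha>0$, equal to $\gamma_3$ for $\alpha>1$.
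Since the right branch of $\gamma_3$ is analytic, $\gamma_3=w_0$ on $(1/3,1)$ as well.

What remains is to evaluate integrals of elementary functions of one variable. At $\alpha=1/2$, with $a:=\sqrt2-1$,
\begin{gather*}
\Exp[b_2^2]=\tfrac14\big(1-2\sqrt2+(2-\sqrt2)\pi\big),\quad
\Exp[b_2^3]\approx1.06\times10^{-4},\quad \Exp[b_2h]\approx-0.0080,\\
\Exp[b_1^2]=\tfrac12a^2(\pi-3),\quad \Exp[b_1^3]=a^3\big(3\pi-\tfrac{47}5\big),\quad
\Exp[b_1V]=-\tfrac a{15},\quad \Exp[b_1h]\approx0.0101,\\
\Exp[b_0^3]=8a^3\big(\pi-\tfrac{424}{135}\big),\quad \Exp[b_0h]\approx0.0134,
\end{gather*}
where the decimals are rounded to the digits shown. These give $w_2\approx-0.00018$, $w_1\approx0.00058$ and
$w_0\approx0.0012>0$.

At $\alpha=1/3$ the integrals in (\ref{w2}) reduce to Beta integrals and
\[ \int_0^{1/2}u^{2/3}(1-u)^{1/3}\ud u=\frac1{24}+\frac{\pi}{9\sqrt3}-\frac{\log2}9 .\]
One finds $\Exp[b_2^2]\approx0.001927$, $\Exp[b_2^3]\approx4.73\times10^{-5}$ and $\Exp[b_2h]\approx-0.00640$.
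The right-hand side of (\ref{w2}) is then approximately $-1.4\times10^{-5}$, which is negative. So $w_2$, and with it
$w_1$ and $w_0$, tends to $-\infty$ as $\alpha\downarrow1/3$. $\qed$\\

\noindent
{\bf Proof of Theorem \ref{rate}.} Theorem \ref{edge} with $m=3$ gives, uniformly in $x$,
\[ \Pr(Z_n\le x)-\Phi(x)=\frac{\lambda_3}6(1-x^2)\varphi(x)+O(\ell_4).\]
Here $\ell_4\le\ell_3s_2^{-1/2}=o(R_n)$, and $\lambda_3/R_n\to\gamma_3\gamma_2^{-3/2}$ by Theorem \ref{cum}.
Since $\sup_x|1-x^2|\varphi(x)=(2\pi)^{-1/2}$, part (i) follows. Part (ii) is Lemma \ref{zeros}.

For part (iii), the integer $k$ exists by Lemma \ref{psi}, and it is the same in both models. By (\ref{gright}),
$\lambda_j=O(n^{-c})$ for $3\le j<k$. So Theorem \ref{edge} with $m=k$ gives, uniformly in $x$,
\[ \Pr(Z_n\le x)-\Phi(x)=\frac{(-1)^k\lambda_k}{k!}\varphi^{(k-1)}(x)+O\big((\log n)^{-(k+1)/2}\big).\]
As $\lambda_k\sim\gamma_k(\gamma_2\log n)^{-k/2}$, we obtain (iii).

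Finally, part (iv) follows from Lemma \ref{one} and the continuity of $\gamma_3$ on $(1/3,\infty)$. $\qed$

\end{document}
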